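\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Extended Regular Expression Matching by Lazy Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extended regular expressions add intersection and complement to the usual
operators. Bille, G{\o}rtz, and Jessen showed how to match an expression of
length $m$ with $k$ such operators against a string of length $n$ in
\[
O\left(n^\omega k+\frac{n^2m}{\max(w/\log w,\log(n+m))}+m\right)
\]
time and $O(n^2\log k/w+n+m)$ space, where $w$ is the word length.
We give a simpler proof, which also improves the denominator to $w$.
The algorithm is one traversal of the parse tree that postpones every matrix
operation until it is forced. It builds no macro tree or heavy-path
decomposition, and it needs no fast regular expression matching algorithm as a
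subroutine.
\end{abstract}

\section{Introduction}
An extended regular expression is built from characters by concatenation, union,
star, and two \emph{extended operators}, intersection and complement. In the
matching problem we are given such an expression $R$ of length $m$, with $k$
extended operators, and a string $Q$ of length $n$. We must decide whether $Q$
belongs to the language $L(R)$.

For $k=0$, Thompson's algorithm~\cite{Tho} takes $O(nm)$ time, and tabulation or
word-level parallelism saves logarithmic factors~\cite{Mye,Bil,BFC,BT,BG}.
For general $k$, Hopcroft and Ullman~\cite{HU} gave an $O(n^3m)$ time dynamic
program. Yamamoto and Miyazaki~\cite{YM} reached $O((n^3k+n^2m)/w+n+m)$ time with
$w$-bit words. Bille, G{\o}rtz, and Jessen~\cite{BGJ} brought in fast matrix
multiplication and obtained $O(n^2\log k/w+n+m)$ space and time
\begin{equation}\label{eq:old}
O\left(n^\omega k+\frac{n^2m}{\max(w/\log w,\log(n+m))}+m\right).
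\end{equation}
Nogami, Nakamura, and Terauchi~\cite{NNT} showed that the exponent of $n$ is
optimal under the $k$-Clique hypothesis.

The proof in~\cite{BGJ}, the only one we know of, has four stages. It arranges
clusters of the parse tree into a macro tree. It evaluates each cluster by a
formula that is verified on an auxiliary automaton. It reorders the computation
along heavy paths to save space. Finally, it calls on the automaton simulations
of~\cite{Bil,BFC} to shrink the $n^2m$ term.

\paragraph{Our Contributions}
We simplify each stage.
\begin{itemize}
\item One traversal with a local rule replaces the clustering, the macro tree,
and the heavy paths.
\item The formula becomes an identity between languages, so the auxiliary
automaton and the two inclusions proved with it are not needed.
\item Thompson's simulation, run with a word in place of each bit, replaces the
advanced simulations and gives a better bound.
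\end{itemize}

\subsection{Main Results}
We use a unit-cost RAM with the usual arithmetic and bitwise instructions and
word length $w\ge\log(n+m)$. A character fits in a word. We assume $n,k\ge1$,
since $k=0$ is ordinary matching, and we read logarithms in asymptotic bounds as
at least $1$. As usual in running times, $\omega$ is any constant larger than the
exponent of matrix multiplication. The value $2.3716$ used in~\cite{BGJ} is
admissible~\cite{ADW}.

Our first statement is the general reduction~\cite[Theorem~1]{BGJ}. A
\emph{simulation algorithm} receives the Thompson automaton of an expression of
length $m$, two states $s,t$, and a string of length at most $n$. It reports all
prefixes spelled by paths from $s$ to $t$, in time $T(n,m)$ and space $S(n,m)$.
Cut the parse tree just below every node that is an extended operator or has two
child subtrees that both contain one. The resulting parts are the clusters
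of~\cite{BGJ}; let $m_1,\dots,m_r$ be their sizes.

\begin{theorem}\label{thm:red}
Any simulation algorithm yields an algorithm for extended regular expression
matching with time $O(n^\omega k+n\sum_i T(n,m_i)+m)$ and space
$O(n^2\log k/w+\max_i S(n,m_i)+m)$.
\end{theorem}

Our second statement implies~\eqref{eq:old}, which
is~\cite[Theorem~3]{BGJ}, because the denominator there is at most $w$.

\begin{theorem}\label{thm:main}
Extended regular expression matching can be solved in $O(n^\omega k+n^2m/w+m)$
time and $O(n^2\log k/w+n+m)$ space.
\end{theorem}

\subsection{Technical Overview}
The dynamic program of~\cite{HU} computes, for every subexpression, the matrix of
substrings that it matches. We instead leave a subexpression unevaluated as long
as it is an ordinary expression with at most one matrix among its leaves. We
evaluate only when this form is about to be lost, which happens at most $2k$
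times. An evaluation needs one automaton simulation per starting position. These
simulations all read the same character at the same moment, so $w$ of them can
share a word.

The matrices we compute are those of~\cite{BGJ}, and formula~\eqref{eq:hole} is
theirs; it is a case of classical state elimination~\cite{MY}. Visiting the
larger operand first is the register-saving order of Sethi and Ullman~\cite{SU}.
Packing independent searches into a word is a standard device, and
bit-parallelism already gives an $n^2m/w$ term in~\cite{YM}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:matrices}
and~\ref{sec:alg} prove Theorem~\ref{thm:red}, and prove Theorem~\ref{thm:main}
with $nm$ as the last term of the running time. This is already as strong as the
bound one gets by substituting the simulations quoted in~\cite{BGJ} into
Theorem~\ref{thm:red}, since that substitution also costs $nm$. The extra term
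matters only when $n<w$. Section~\ref{sec:short} removes it in that case and can
otherwise be skipped.

\section{Regular Expressions and Finite Automata}\label{sec:prelim}
\paragraph{Regular Expressions}
We identify an expression with its parse tree, whose leaves are labeled by
characters of $\Sigma$ or by $\epsilon$. Its length is the number of nodes. We
write $R(v)$ for the subexpression at node $v$ and $k(v)$ for the number of
extended operators in it. An expression without extended operators is
\emph{ordinary}.

\paragraph{Thompson Automata}
We use Thompson's construction~\cite{Tho} in the form given in~\cite{Bil}. Every
node $v$ of an ordinary expression has two states $\theta_v,\phi_v$. A leaf has a
transition $\theta_v\to\phi_v$ carrying its label. All other transitions are
labeled $\epsilon$:
\begin{itemize}
\item a union has $\theta_v\to\theta_u$ and $\phi_u\to\phi_v$ for each child $u$;
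\item a concatenation of $u$ and $u'$ has $\theta_v\to\theta_u$,
$\phi_u\to\theta_{u'}$, and $\phi_{u'}\to\phi_v$;
\item a star over $u$ has $\theta_v\to\theta_u$, $\phi_u\to\phi_v$,
$\theta_v\to\phi_v$, and $\phi_u\to\theta_u$.
\end{itemize}
The language of the expression consists of the strings spelled by paths between
the states $\theta,\phi$ of the root. Paths may be empty and may repeat states.
For states $s,t$, let $P_{s,t}$ be the set of strings over $\Sigma$ spelled by
paths from $s$ to $t$.

\section{Match Matrices}\label{sec:matrices}
The \emph{match matrix} $[L]$ of a language $L$ is the Boolean matrix indexed by
$0,\dots,n$ that has a $1$ at $(i,j)$ exactly when $i\le j$ and $Q[i+1..j]\in L$.
We abbreviate $[L(R)]$ to $[R]$. Our goal is entry $(0,n)$ of $[R]$. By the
definitions,
\begin{equation}\label{eq:ops}
[L\cup L']=[L]\vee[L'],\quad [L\cap L']=[L]\wedge[L'],\quad
[LL']=[L][L'],\quad [L^*]=[L]^*,
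\end{equation}
where the last star is reflexive transitive closure. Complementing $L$ flips the
entries with $i\le j$. A packed matrix occupies $O(n^2/w+1)$ words.

Each of these five operations takes $O(n^\omega)$ time and $O(n^2)$ bits. Only
the space needs a comment. Fix $\omega'<\omega$ above the exponent of matrix
multiplication. The standard recursion multiplies $b\times b$ matrices in
$O(b^{\omega'})$ steps while holding $O(b^2)$ integers of $O(\log b)$ bits. We
pack these integers and multiply in blocks of side about $n/\sqrt{\log n}$. A
closure takes $O(\log n)$ squarings, and $n^{\omega-\omega'}$ absorbs all
logarithmic factors.

\subsection{Path Matrices}
We call $[P_{s,t}]$ a \emph{path matrix}.

\begin{lemma}\label{lem:sweep}
A path matrix of an ordinary expression of length $m$ can be computed in
$O(n^2m/w+nm+n^2)$ time and $O(m)$ working space.
\end{lemma}
\begin{proof}
Take a block $I$ of at most $w$ consecutive positions. Each state $q$ keeps a set
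$X_q\subseteq I$ in one word, initially empty. For $j=0,\dots,n$, perform a round
of three steps.
\begin{description}
\item[Move.] If $j>0$, simultaneously replace each $X_q$ by the union of $X_p$
over the transitions $p\to q$ labeled $Q[j]$.
\item[Insert.] If $j\in I$, add $j$ to $X_s$.
\item[Close.] Replace each $X_q$ by the union of $X_p$ over all $p$ with an
$\epsilon$-path to $q$.
\end{description}
For fixed $i\in I$, the states containing $i$ evolve as in Thompson's simulation
started from $s$ at position $i$. After round $j$, therefore, $X_t$ gives the
entries $(i,j)$ of $[P_{s,t}]$ for $i\in I$.

To implement Close, compute once the strongly connected components of the
$\epsilon$-transitions~\cite{Tar}. Visit them in topological order, and give
every state of a component the union of the sets in that component and at its
immediate predecessors. A round then takes $O(m)$ time. All blocks together need
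$(n+1)\lceil(n+1)/w\rceil$ rounds, and writing the entries takes $O(n^2)$ time.
\end{proof}

\subsection{Substitution}
Let $\beta\notin\Sigma$. A \emph{summary} of an expression $R'$ is an ordinary
expression $E$ over $\Sigma\cup\{\beta\}$ of one of two kinds. Either $E=R'$, or
$E$ has exactly one leaf $\beta$, replacing that leaf by some expression $F$
gives $R'$, and the matrix $[F]$ is stored at the leaf. To \emph{evaluate} the
summary is to compute $[R']$.

\begin{lemma}\label{lem:eval}
A summary $E$ can be evaluated from at most four path matrices of $E$, using
$O(n^\omega)$ further time and $O(n^2)$ further bits.
\end{lemma}
\begin{proof}
If $E$ has no $\beta$, the answer is $[P_{\theta,\phi}]$. Otherwise let $a\to b$
be the one transition labeled $\beta$. Cutting an accepting path at every use of
this transition shows that
\[
L(E)=P_{\theta,\phi}\ \cup\ P_{\theta,a}\,\beta\,(P_{b,a}\,\beta)^*\,P_{b,\phi}.
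\]
Substitute $L(F)$ for $\beta$. Substitution commutes with union, concatenation,
and star, so the left side becomes $L(R')$. By~\eqref{eq:ops},
\begin{equation}\label{eq:hole}
[R']=[P_{\theta,\phi}]\ \vee\
[P_{\theta,a}]\,[F]\,\bigl([P_{b,a}]\,[F]\bigr)^*\,[P_{b,\phi}].
\end{equation}
This takes a constant number of matrix operations.
\end{proof}

\section{The Lazy Algorithm}\label{sec:alg}
\subsection{Algorithm}
Compute all counts $k(v)$. Traverse the parse tree in postorder, always visiting
first a child with the larger count. (The operands of a concatenation keep their
left and right roles.) Once the children of $v$ are finished, apply the following
rule.
\begin{quote}
If $v$ is an extended operator, or has two children whose subtrees both contain a
$\beta$, then \emph{collapse} $v$. That is, evaluate the subtree of each child,
apply the operator of $v$ to the resulting matrices, and replace the subtree of
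$v$ by a single leaf $\beta$ that stores the result. Otherwise do nothing.
\end{quote}
At the end, evaluate what remains of the tree and return entry $(0,n)$.

\subsection{Correctness}
We claim that when $v$ is finished, its subtree is a summary of $R(v)$, and it
contains a $\beta$ exactly when $k(v)>0$. Assume this for the children of $v$. If
$v$ is collapsed, then $k(v)>0$, and the stored matrix is $[R(v)]$ by
Lemma~\ref{lem:eval} and the matrix operations of Section~\ref{sec:matrices}. If
not, $v$ is a leaf or an ordinary operator with at most one $\beta$ below it, and
the claim is inherited. At the root, the claim shows that the last evaluation
gives $[R]$.

\subsection{Analysis}
\paragraph{Time}
Follow the number of $\beta$'s in the tree, which starts at zero. A collapse at
an extended operator raises it by at most one, and every other collapse lowers it
by one. Hence there are at most $2k$ collapses and $O(k)$ evaluations.

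A summary is deleted as soon as it is evaluated. Thus every node belongs to
exactly one evaluated summary, a collapsed node as its $\beta$. By the claim
above, the summaries are the parts of sizes $m_1,\dots,m_r$ in
Theorem~\ref{thm:red}, and $\sum_i m_i=m$. Apart from the path matrices, the
total time is $O(n^\omega k+m)$.

\paragraph{Space}
Suppose the traversal is at $u$. Each matrix stored outside the subtree of $u$
lies in the summary of the first-visited child of an ancestor $v$, while $u$ lies
in the subtree of the other child. Each such $v$ accounts for one matrix and has
$k(v)\ge1$, and the count at least halves on the step from $v$ towards $u$. So
there are at most $\log k+1$ of these matrices. The work at $u$ needs $O(1)$
more. Apart from the working space for path matrices, we use
$O(n^2\log k/w+m)$ words.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Each row of a path matrix comes from one simulation on a suffix of $Q$. The path
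matrices of summary $i$ therefore take $O(nT(n,m_i)+n^2)$ time and $S(n,m_i)$
working space. Sum the times over the $O(k)$ summaries and reuse the space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge w$]
With Lemma~\ref{lem:sweep}, all path matrices together take
$O(n^2m/w+nm+n^2k)$ time and $O(m)$ working space. This holds for every $n$, and
$nm\le n^2m/w$ when $n\ge w$.
\end{proof}

\section{Strings Shorter Than a Word}\label{sec:short}
When $n<w$, the sets in Lemma~\ref{lem:sweep} do not fill a word. We use the
spare bits to process several pieces of the automaton at once. Splitting the
automaton into pieces, and propagating reachability up and then down a tree, are
familiar from~\cite{Mye,Bil,BT,BG}. Our pieces must also execute the same
instructions, so we use a universal circuit in the sense of Valiant~\cite{Val}.
Its schedule, which touches high registers rarely, is modeled on oblivious
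simulation~\cite{PF}.

\subsection{One Circuit for All Pieces}
A \emph{tree graph} is a directed graph whose states are distributed over the
nodes of a rooted binary tree, at most three per node, so that every transition
stays in a node or joins adjacent nodes.

\begin{lemma}\label{lem:circuit}
In $O(x)$ time we can build a Boolean circuit $U_x$ with $O(x)$ gates and control
inputs, and $7x$ \emph{slots} of three inputs and three outputs each, with the
following property. Given a tree graph with at most $x$ nodes, we can in $O(x)$
time assign its nodes to distinct slots and set the controls so that $U_x$ maps
every set $X$ of states to the set of states reachable from $X$.
\end{lemma}
\begin{proof}
\emph{Two passes.} Let $H_v$ be the graph induced by the subtree of $v$. Let the
$3\times3$ matrix $D_v$ record reachability in $H_v$ between the states of $v$.
It is determined by the matrices of the children and the transitions at $v$, so
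all $D_v$ take $O(x)$ time. Initialize a row vector $X_v$ to the image under
$D_v$ of the states of $X$ at $v$. To \emph{relax} a tree edge from $u$ to $v$,
add to $X_v$ the states reached from $X_u$ by one transition into $v$ followed by
$D_v$. This has the form $X_v\gets X_v\vee X_uB$ for a fixed $3\times3$ matrix
$B$.

First relax all edges towards the root, bottom-up. Then $X_v$ holds the states of
$v$ reachable from $X$ inside $H_v$: a path starting below $v$ stays in the
subtree of one child until it first enters $v$, and $D_v$ covers the rest. Next
relax all edges away from the root, top-down. Then $X_v$ is final: a path to $v$
that is not contained in $H_v$ enters $H_v$ for the last time from the parent,
and again $D_v$ covers the rest.

\emph{Slots.} Number the nodes in postorder, larger subtrees first. A tree edge
spans an interval of some length $\ell$; call $\lfloor\log_2\ell\rfloor$ its
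\emph{rank}. We have $\ell=1$ unless the lower end is the first of two children,
in which case $\ell=s+1$, where $s$ is the size of the second child's subtree.
Any edge starting strictly inside such an interval starts in that subtree. Its
length is $1$, or $s'+1$ with $2s'+1\le s$, and hence at most $\ell/2$.
Consequently, edges of equal rank $d$ have disjoint interiors, and there are at
most $x/2^d$ of them.

Put $q_d=2^{\lfloor d/2\rfloor}$. Place the nodes in order, each in the next slot
whose number is divisible by $q_d$ for the ranks $d$ of all its edges. The last
slot used is at most $x+2\sum_{d\ge0}q_d\,x/2^d=7x$.

\emph{The circuit.} First multiply the vector $X_p$ in each slot $p$ by a control
matrix, which we set to $D_v$ if the slot holds $v$. Keep a three-bit register
$Y_d$, initially zero, for every $d\le\log_2x$, and scan $p=1,\dots,7x$. At slot
$p$, perform $X_p\gets X_p\vee Y_dB_{p,d}$ for every $d$ with $q_d\mid p$. Then,
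for every such $d$, copy $X_p$ to $Y_d$ if $c_{p,d}=1$. The matrices $B_{p,d}$
and bits $c_{p,d}$ are controls.

For each edge of rank $d$, set $c_{p,d}=1$ at the slot of its lower end, and set
$B_{p,d}$ at the slot of its upper end to the matrix that relaxes it. Set the
remaining controls of the scan to zero. Edges of rank $d$ have disjoint
interiors, so $Y_d$ is not overwritten between the two ends, and the scan
performs the first pass. A scan in the opposite direction, with the ends
exchanged, performs the second. The size is $O(\sum_d x/q_d)=O(x)$.
\end{proof}

\subsection{Packing the Pieces}
We use two standard facts. A binary tree with $m$ nodes can be partitioned in
$O(m)$ time into $O(m/n+1)$ connected pieces of at most $n$ nodes, each joined to
the rest by at most three edges~\cite{Fre}. A dictionary on $n$ words with
constant lookup time and $O(n)$ space can be built deterministically in
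$O(n\log n)$ time~\cite{HMP}.

\begin{lemma}\label{lem:short}
If $n<w$, a path matrix of an ordinary expression of length $m$ can be computed
in $O(n^2m/w+n^2+m)$ time and $O(n+m)$ working space.
\end{lemma}
\begin{proof}
We perform the rounds of Lemma~\ref{lem:sweep} with $I=\{0,\dots,n\}$. At each
concatenation, route $\phi_u\to\theta_{u'}$ through a third state of the parent.
The $\epsilon$-transitions now form a tree graph on the parse tree. Partition the
tree as above and apply Lemma~\ref{lem:circuit} to each piece with $x=n$.

Divide a word into $g=\lfloor w/(n+1)\rfloor$ fields of $n+1$ bits, and divide
the pieces into groups of at most $g$. For every group and every input of $U_n$,
keep a word with one field per piece. The field holds a set $X_q$, or $n+1$
copies of a control bit. Evaluating $U_n$ with bitwise operations closes the sets
within every piece of the group in $O(n)$ time.

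\emph{Close.} A state is a \emph{boundary state} if its node is adjacent to
another piece; each piece has $O(1)$ of them. The \emph{skeleton} is a graph on
the boundary states. It contains the transitions between pieces, and an edge
$p\to q$ whenever an $\epsilon$-path inside one piece leads from $p$ to $q$. It
has size $O(m/n+1)$ and is built by $O(1)$ searches per piece. Every
$\epsilon$-path consists of a part inside one piece, a possibly empty part
represented in the skeleton, and a part inside one piece. So it suffices to close
within the pieces, then on the skeleton, and then within the pieces again. For
the skeleton we extract the fields, close as in Lemma~\ref{lem:sweep}, and write
them back.

\emph{Move.} Every character transition leads from $\theta_v$ to $\phi_v$ at a
leaf $v$, and so stays in one slot. For each group and slot, prepare a word $Z$
in which bit $j$ of a piece's field is set exactly when that piece has a leaf
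labeled $Q[j]$ in the slot. This takes one lookup per leaf in a dictionary that
maps the characters of $Q$ to their sets of positions. Let $K$ have a $1$ at the
lowest bit of each used field. The mask
\[
\bigl((Z\gg j)\mathbin{\&}K\bigr)\cdot(2^{n+1}-1)
\]
selects the fields whose leaf is labeled $Q[j]$. Set the slot's $\phi$-word to
the bitwise and of its $\theta$-word and this mask, and clear its other two
words. Thus Move takes $O(n)$ time per group. Insert and reading $X_t$ each touch
one field.

Preprocessing takes $O(m+n^2)$ time, and all structures fit in $O(n+m)$ words.
There are $O(m/(ng)+1)$ groups, so a round takes
$O(m/g+n+m/n)=O(nm/w+n+m/n)$ time. There are $n+1$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n<w$]
Use Lemma~\ref{lem:short} in the algorithm of Section~\ref{sec:alg}. All path
matrices together take $O(n^2m/w+n^2k+m)$ time and $O(n+m)$ working space.
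\end{proof}

\section{Concluding Remarks}
The algorithm uses an extended operator only through its action on match
matrices. For example, the interval operator with range $[a,b]$ sends $M$ to
$M^a(\mathrm{Id}\vee M)^{b-a}$, which takes $O(\log b)$ products and $O(1)$
stored matrices. Collapsing at these operators too recovers the extension to
intervals in~\cite{BGJ}, again with $w$ in the denominator.

\end{document}
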